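\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array,xcolor}

\newtheorem*{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\renewcommand\thetable{\Roman{table}}
\renewcommand\arraystretch{1.25}

\newcommand\CM{\mathbb{C}}
\newcommand\Pb{\mathbf{P}}
\newcommand\OC{\mathcal{O}}
\newcommand\Sym{\mathrm{S}}
\newcommand\db{\mathbf{d}}
\newcommand\greybox[1]{\begin{center}\fcolorbox{black}{black!10}{%
\begin{minipage}{0.78\textwidth}#1\end{minipage}}\end{center}}

\begin{document}

\title[Big cotangent bundles and complete intersections]
{Some surfaces with big cotangent bundle\\ arising from complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

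\begin{abstract}
We show that every smooth complete intersection surface of general type which is
not canonically embedded is deformation equivalent to a surface with big
cotangent bundle.
\end{abstract}

\maketitle

Which deformation classes of surfaces of general type contain a surface with big
cotangent bundle? The question comes from hyperbolicity: such a surface has only
finitely many rational or elliptic curves~\cite{bog} and no Zariski dense entire
curve~\cite{mcq}. The inequality $c_1^2>c_2$ is sufficient, but many classical
families violate it. This is so for Horikawa surfaces, recently treated
in~\cite{bdr}, for surfaces in $\Pb^3$, and for all complete intersections of
type $(a,b)$ in $\Pb^4$ with $a\le 5$. A smooth surface in $\Pb^3$ even has no
non-zero symmetric differential of positive degree~\cite{sak}.

In~\cite{bodo}, Bogomolov and De Oliveira observed that the resolution of a
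surface with many nodes may have big cotangent bundle although it is deformation
equivalent to a smooth surface in $\Pb^3$. Their inequality would have covered
every degree $d\ge 6$, but a local invariant had to be corrected~\cite{tho}. The
conclusion has since been proved for $d\ge 13$ by Roulleau and
Rousseau~\cite{roro}, for $d\ge 10$ by Bruin, Thomas and
V\'arilly-Alvarado~\cite{btv}, for $d\ge 9$ by De Oliveira and Weiss~\cite{dow},
and for $d\ge 8$ by Asega, De Oliveira and Weiss~\cite{adw1},~\cite{adw2} and by
Bruin, Ilten and Xu~\cite{bix}. All these examples have singularities of type $A$.

We study the question in every codimension. A smooth complete intersection surface
of type $\db=(d_1,\dots,d_r)$ in $\Pb^{r+2}$, with all $d_i\ge 2$, has canonical
bundle $\OC(\sum (d_i-1)-3)$. So it is of general type if and only if
$\sum(d_i-1)\ge 4$, and it is canonically embedded in the case of equality.

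\begin{main}
If $\sum_{i=1}^r (d_i-1)\ge 5$, then every smooth complex complete intersection
surface of type $\db$ is deformation equivalent to a smooth projective surface
with big cotangent bundle.
\end{main}

The surfaces come from three constructions, and from cyclic covers of these:
\begin{itemize}
\item[(a)] For the sextic, we use a triple cover of the quadric with twelve
singularities of type $E_6$ and six of type $A_2$, defined by invariants of the
Coxeter group of type $B_3$ (see Section~\ref{sec:sextic}).

\item[(b)] If $\sum(d_i-2)\ge 5$, or if one of the $d_i$ is $2$ and
$\sum(d_i-2)\ge 3$, we use covers branched along lines, on which one explicit
differential is enough (see Section~\ref{sec:lines}).

\item[(c)] Eight types of codimension $\ge 2$ are out of reach of~(b) and account
for all the other cases. We treat them with special configurations of curves of
small degree (see Table~\ref{tab:eight}).
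\end{itemize}

In particular, the range $d\ge 6$ proposed in~\cite{bodo} is correct for
deformation classes of surfaces in $\Pb^3$. The five canonical types $(5)$,
$(2,4)$, $(3,3)$, $(2,2,3)$ and $(2,2,2,2)$ are not decided here.

Cases (a) and (c) rely on the criterion of~\cite{adw1} and on an estimate for the
singularity $E_6$, proved in Section~\ref{sec:e6}: it contributes \emph{more}
than its Milnor number, whereas $A_1,\dots,A_4$ contribute less. Case~(b) is a
direct application of the method of Vojta~\cite{voj},
Garc\'ia-Fritz~\cite{gf} and Garc\'ia-Fritz--Urz\'ua~\cite{gfu}, who used the
same differentials to find the curves of low genus on such covers. No computer
calculation is needed.

\section{Notation, preliminaries}

We work over $\CM$ and we set $a_+=\max(a,0)$. The cotangent bundle $\Omega_X$ of
a smooth projective surface $X$ is called \emph{big} if the tautological class
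$\xi$ on $\Pb(\Omega_X)$ is big, that is, if
$\limsup h^0(X,\Sym^m\Omega_X)/m^3>0$.

\subsection{Bigness}
The next two facts are standard.

\begin{lem}\label{lem:big}
Let $X$ and $X'$ be smooth projective surfaces.
\begin{itemize}
\item[(a)] If $H^0(X,\Sym^m\Omega_X\otimes A^{-1})\neq 0$ for some $m\ge 1$ and
some big line bundle $A$, then $\Omega_X$ is big.
\item[(b)] If there is a dominant rational map $X'\dashrightarrow X$ and
$\Omega_X$ is big, then $\Omega_{X'}$ is big.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\alpha$ be the pull-back of the class of $A$ to $\Pb(\Omega_X)$. As $\xi$
is relatively ample, $\xi+c\alpha$ is big for some integer $c>0$. So
$(cm+1)\xi=c(m\xi-\alpha)+(\xi+c\alpha)$ is the sum of an effective class and a
big class.

(b) The map is defined outside a finite set, across which sections of
$\Sym^m\Omega_{X'}$ extend. It is generically \'etale, so pulling back is
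injective on global sections.
\end{proof}

\subsection{The local criterion}
Let $(U,p)\simeq(\CM^2/\Gamma,0)$ be a rational double point, with
$\Gamma\subset\mathbf{SL}_2(\CM)$ finite. Let $\sigma:\widetilde U\to U$ be its
minimal resolution, $E$ the exceptional curve and $\mu$ the number of components
of $E$. We set
$$h^1(p,m)=\dim\,(R^1\sigma_*\Sym^m\Omega_{\widetilde U})_p,\qquad
\delta(p,m)=\dim\frac{H^0(\widetilde U\setminus E,\Sym^m\Omega_{\widetilde U})}
{H^0(\widetilde U,\Sym^m\Omega_{\widetilde U})}$$
and
$$\gamma(p)=6\,\liminf_{m\to\infty}\frac{h^1(p,m)}{m^3}.$$
We shall use the following known results. Statement~(a) is
\cite[Theorem~2]{adw1}, recalled in \cite[(1.4)]{adw2}. Statement~(b) is the local
Riemann--Roch formula of Wahl and Blache~\cite{wah},~\cite{bla} (see
\cite[\S1]{adw2}). Statement~(c) consists of the first four cases of
\cite[Theorem~2]{adw2}; see also~\cite{bix}.

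\begin{theo}\label{theo:known}
With the above notation:
\begin{itemize}
\item[(a)] Let $Y$ be a projective surface with only rational double points, whose
minimal resolution $X$ is of general type. If
$\sum_{p\in\mathrm{Sing}(Y)}\gamma(p)>c_2(X)-c_1^2(X)$, then $\Omega_X$ is big.
\item[(b)] $h^1(p,m)+\delta(p,m)=
\bigl(\mu+1-\frac{1}{|\Gamma|}\bigr)\frac{m^3}{6}+o(m^3)$.
\item[(c)] $\gamma(A_1)=\frac{8}{9}$, $\gamma(A_2)=\frac{67}{36}$,
$\gamma(A_3)=\frac{1283}{450}$ and $\gamma(A_4)=\frac{577}{150}$.
\end{itemize}
\end{theo}

\subsection{Covers of the plane and of the quadric}\label{sub:covers}
Let $S$ be either $\Pb^2$ or a smooth quadric in $\Pb^3$. Let $f_1,\dots,f_s$ be
forms of degrees $k_1,\dots,k_s\ge 2$, cutting out curves $B_1,\dots,B_s$ on $S$
such that $B=B_1+\cdots+B_s$ is reduced. Adding new homogeneous coordinates
$u_1,\dots,u_s$, we denote by $Y(B_1,\dots,B_s)$ the finite cover of $S$ defined by
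$$u_1^{k_1}=f_1,\quad\dots,\quad u_s^{k_s}=f_s.$$
It is a complete intersection of type $(k_1,\dots,k_s)$ if $S=\Pb^2$, and of type
$(2,k_1,\dots,k_s)$ if $S$ is the quadric. A point $p\in S$ has
$\prod_{p\notin B_i}k_i$ preimages, and their type depends only on the curves
$B_i$ through $p$. They are smooth points if $p\notin B$, if $B$ is smooth at $p$,
or if $p$ is a node of $B$ whose branches belong to two different curves $B_i$.

Table~\ref{tab:local} lists the other cases that we shall meet. In each of them,
only the curves mentioned pass through $p$. The last two groups of equations are
obtained by eliminating $y$ from $u^{k_i}=y$, $v^{k_j}=y-x^c$ (smooth branches with
contact of order $c$) and from $u^2=xy$, $v^2=y-x$.

\begin{table}[ht]
\small
\begin{tabular}{|l|c|c|c|}
\hline
Branch curves at $p$ & Degrees & Local equation & Type\\
\hline\hline
node of $B_i$ & $k_i=k$ & $u^k=xy$ & $A_{k-1}$\\
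tacnode of $B_i$ & $k_i=3$ & $u^3=y^2-x^4$ & $E_6$\\
ordinary cusp of $B_i$ & $k_i=4$ & $u^4=y^2-x^3$ & $E_6$\\
\hline
$B_i$, $B_j$ smooth, contact of order $2$ & $(2,4)$ & $u^2-v^4=x^2$ & $A_3$\\
$B_i$, $B_j$ smooth, contact of order $2$ & $(3,4)$ & $u^3-v^4=x^2$ & $E_6$\\
$B_i$, $B_j$ smooth, contact of order $2$ & $(3,5)$ & $u^3-v^5=x^2$ & $E_8$\\
$B_i$, $B_j$ smooth, contact of order $4$ & $(2,3)$ & $u^2-v^3=x^4$ & $E_6$\\
\hline
node of $B_i$, ordinary triple point of $B_i+B_j$ & $(2,2)$ & $u^2=x(x+v^2)$ & $A_3$\\
\hline
\end{tabular}
\medskip
\caption{Singularities of $Y(B_1,\dots,B_s)$}\label{tab:local}
\end{table}

\subsection{Deformations}\label{sub:def}
Consider a flat projective family of surfaces over a smooth curve, whose general
fiber is smooth and whose special fiber $Y$ has only rational double points. By
Brieskorn's theorem~\cite{bri}, it admits a simultaneous minimal resolution near
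$Y$ after a finite base change. So the minimal resolution $X$ of $Y$ is
deformation equivalent to the general fiber.

This applies to any complete intersection $Y$ of type $\db$ with only rational
double points. Moreover, all smooth complete intersections of type $\db$ are
deformation equivalent. Expanding $\prod(1+d_ih)/(1+h)^{r+3}$ to order two gives
\begin{equation}\label{eq:segre}
c_2(X)-c_1^2(X)=d_1\cdots d_r\Bigl((r+3)\sum_i d_i-\sum_{i<j}d_id_j
-\binom{r+4}{2}\Bigr).
\end{equation}
Let us say that $\db$ is \emph{good} if there is such a surface $Y$ for which
$\Omega_X$ is big. The conclusion of the Theorem thus holds for good types.

\begin{lem}\label{lem:add}
If $(d_1,\dots,d_r)$ is good and $e\ge 2$, then $(d_1,\dots,d_r,e)$ is good.
\end{lem}

\begin{proof}
Let $Y$ be as in the definition and let $f$ be a general form of degree $e$. It
cuts out on $Y$ a smooth curve which avoids the singular points. So the cover
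$u^e=f$ of $Y$ is a complete intersection with only rational double points, and
Lemma~\ref{lem:big}(b) applies to its resolution.
\end{proof}

\section{The singularity $E_6$}\label{sec:e6}

\greybox{{\bf Notation.} \emph{In this section, $V=\CM^2$ and
$\Gamma\subset\mathbf{SL}(V)$ is the binary tetrahedral group, of order $24$. So
$V/\Gamma$ is the singularity $E_6$.}}

\begin{prop}\label{prop:e6}
We have $\gamma(E_8)\ge\gamma(E_6)\ge\frac{1013}{162}>\frac{25}{4}$.
\end{prop}

By Theorem~\ref{theo:known}(b), we need an upper bound for $\delta(E_6,m)$. We
grade the differentials by their weight. Those of small weight are few, and we
discard them all. Those of large weight can have poles only over three cyclic
quotient singularities, where we count conditions monomial by monomial, as is done
for $A_n$ in~\cite{adw2} and~\cite{bix}.

\subsection{The resolution}
Let $Z$ be the quotient by $\pm1$ of the blow-up of $V$ at the origin. It is a
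smooth surface containing the curve $\Pb(V)$. If $(x,y)$ are linear coordinates on
$V$, then
$$u=x^2\qquad\text{and}\qquad v=y/x$$
are coordinates on an affine chart of $Z$, and these charts cover $Z$. The
tetrahedral group $G=\Gamma/\{\pm1\}$ acts freely on $Z$ outside three orbits in
$\Pb(V)$, whose stabilizers are cyclic of orders $n=2$, $3$ and $3$. For a point of
such an orbit, we choose $(x,y)$ so that its stabilizer in $\Gamma$ is diagonal and
the point is $u=v=0$. The stabilizer in $G$ then acts by
$(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, with $\zeta^n=1$. Hence $Z/G$ has three
singular points, of types $A_1$, $A_2$ and $A_2$. Resolving them gives the minimal
resolution $\widetilde U$ of $V/\Gamma$.

We fix $m$ and we set
$$M=H^0(\widetilde U\setminus E,\Sym^m\Omega_{\widetilde U})
=(\CM[V]\otimes\Sym^mV^*)^\Gamma,\qquad
M'=H^0(\widetilde U,\Sym^m\Omega_{\widetilde U}).$$
The homotheties of $V$ act on $\widetilde U$, so $M'$ is a graded subspace of $M$.
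Since $-1\in\Gamma$, only even weights occur. The component of weight $2k$ is
$$M_k=(\Sym^{2k-m}V^*\otimes\Sym^mV^*)^\Gamma\qquad(k\ge m/2),$$
and $\delta(E_6,m)=\sum_k\dim M_k/M_k'$.

An element of $\Gamma$ other than $\pm1$ has two distinct eigenvalues, so its trace
on $\Sym^aV^*$ is bounded independently of $a$. Therefore
\begin{equation}\label{eq:small}
\dim M_k=\frac{(2k-m+1)(m+1)}{12}+O(1),
\end{equation}
uniformly in $k$ and $m$.

\subsection{Large weights}
For large $k$, the following bound is better than~\eqref{eq:small}.

\begin{lem}\label{lem:large}
If $k\ge 3m$, then $M'_k=M_k$. If $4m/3\le k\le 3m$, then, uniformly in $k$,
$$\dim M_k/M'_k\le\frac{(2m-k)_+^2}{12}+\frac{(3m-k)^2}{30}+O(m).$$
\end{lem}

\begin{proof}
Assume that $k\ge 4m/3$. If $a+b=2k-m$, then
$$x^ay^b\,dx^{m-i}dy^i=u^kv^{b+i}\Bigl(\frac{du}{2u}\Bigr)^{m-i}
\Bigl(\frac{du}{2u}+\frac{dv}{v}\Bigr)^{i}.$$
So, in each chart of $Z$, an element $\omega\in M_k$ has a unique expression
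$$\omega=\sum_{l\ge0}u^kv^l\,P_l\Bigl(\frac{du}{u},\frac{dv}{v}\Bigr),$$
where $P_l$ is a binary form of degree $m$ whose degree in the second variable is
at most $l$. As $k\ge m$, this shows that $\omega$ is regular on $Z$. It is then
regular on $\widetilde U$, except perhaps over the three singular points of $Z/G$.

Consider one of these points, of type $A_{n-1}$, with the coordinates chosen above.
By invariance, $P_l=0$ unless $l\equiv k \bmod n$. The resolution is toric, and its
exceptional curves $E_1,\dots,E_{n-1}$ correspond to the valuations given on
invariant monomials by
$$\nu_j(u^av^b)=\frac{ja+(n-j)b}{n}\qquad(1\le j\le n-1).$$
Choose a basis $(z_1,z_2)$ of the group of invariant Laurent monomials with
$\nu_j(z_1)=1$ and $\nu_j(z_2)=0$. These are local coordinates at a general point
of $E_j$. With $\nu=\nu_j(u^kv^l)$, the term of index $l$ of $\omega$ is a power of
$z_2$ times
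$$z_1^{\nu}\sum_{i=0}^m c_i\Bigl(\frac{dz_1}{z_1}\Bigr)^i
\Bigl(\frac{dz_2}{z_2}\Bigr)^{m-i},$$
where the constants $c_i$ depend linearly on $P_l$. This term is regular along $E_j$
as soon as $c_i=0$ for $i>\nu$, which amounts to $(m-\nu)_+$ linear conditions.
Besides, $P_l$ lies in a space of dimension at most $l+1$. Thus regularity over our
point imposes at most
$$N_n=\sum_{\substack{l\ge0\\ l\equiv k\bmod n}}
\min\Bigl(l+1,\ \sum_{j=1}^{n-1}\bigl(m-\nu_j(u^kv^l)\bigr)_+\Bigr)$$
conditions, and $\dim M_k/M_k'\le N_2+2N_3$. Both numbers vanish if $k\ge 3m$.

For $n=3$, the term $j=2$ does not affect the minimum. Indeed, if it is non-zero,
then $l<3m-2k$, so $5l<15m-10k\le 3m-k$. This means that $l<m-\nu_1(u^kv^l)$, and
the minimum is $l+1$ with or without that term. So, for $n\in\{2,3\}$,
$$N_n=\sum_{\substack{l\ge0\\ l\equiv k\bmod n}}
\min\Bigl(l+1,\ \frac{(nm-k-(n-1)l)_+}{n}\Bigr).$$
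Up to $O(m)$, this is $1/n$ times the area of a triangle of base $(nm-k)_+/(n-1)$
and height $(nm-k)_+/(2n-1)$. Hence $N_2=(2m-k)_+^2/12+O(m)$ and
$N_3=(3m-k)_+^2/60+O(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:e6}]
We use~\eqref{eq:small} for $k<4m/3$ and Lemma~\ref{lem:large} for $k\ge 4m/3$.
This gives
\begin{align*}
\limsup_{m\to\infty}\frac{\delta(E_6,m)}{m^3}
&\le\int_{1/2}^{4/3}\frac{2t-1}{12}\,dt+\int_{4/3}^{2}\frac{(2-t)^2}{12}\,dt
+\int_{4/3}^{3}\frac{(3-t)^2}{30}\,dt\\
&=\frac{25}{432}+\frac{2}{243}+\frac{25}{486}=\frac{457}{3888}.
\end{align*}
By Theorem~\ref{theo:known}(b),
$$\gamma(E_6)\ge 7-\frac1{24}-\frac{457}{648}=\frac{1013}{162}.$$

Finally, the exceptional curve of $E_8$ contains a configuration of type $E_6$. If
$D'\le D$ are effective cycles supported on this curve, then the restriction map
$H^1(D,\Sym^m\Omega|_D)\to H^1(D',\Sym^m\Omega|_{D'})$ is surjective, because $D$
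has dimension one. The theorem on formal functions then gives
$h^1(E_8,m)\ge h^1(E_6,m)$.
\end{proof}

\section{The case of the sextic}\label{sec:sextic}

Let
$$q=x^2+y^2+z^2-2w^2\qquad\text{and}\qquad f=(x^2-w^2)(y^2-w^2)(z^2-w^2).$$
These are invariants of the Coxeter group of type $B_3$, acting on $(x,y,z)$ by
signed permutations. In the real affine chart $w=1$, the quadric $S=\{q=0\}$ is the
sphere tangent to the twelve edges of a cube, and $f$ cuts out on it the six circles
inscribed in the faces. We denote by $Y$ the surface
$$q=0,\qquad u^3=f$$
in the weighted projective space $\Pb(1,1,1,1,2)$, where $u$ has weight $2$. It
avoids the vertex $[0:0:0:0:1]$ and is a triple cover of $S$. Let $X$ be its minimal
resolution.

\begin{theo}\label{theo:sextic}
The following hold:
\begin{itemize}
\item[(a)] $Y$ has exactly $18$ singular points: $12$ of type $E_6$ and $6$ of type
$A_2$.
\item[(b)] $X$ is deformation equivalent to a smooth sextic in $\Pb^3$.
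\item[(c)] $\Omega_X$ is big.
\end{itemize}
\end{theo}

\begin{proof}
(a) The plane $x=\pm w$ meets $S$ in the smooth conic $y^2+z^2=w^2$. So the branch
curve consists of six smooth conics, and by symmetry there are two kinds of pairs.
On the line $x=y=w$ we have $q=z^2$. So the conics $x=w$ and $y=w$ meet only at
$[1:1:0:1]$, with multiplicity $2$, and no other conic passes through this point.
This gives $12$ tacnodes. The conics $x=w$ and $x=-w$ meet transversally at the two
points $[0:1:\pm\sqrt{-1}:0]$, which lie on no other conic. This gives $6$ nodes.
The local equations of $Y$ are $u^3=b^2-a^4$ and $u^3=ab$ respectively.

(b) We use the degeneration of Mori and Horikawa~\cite{mor},~\cite{hor}. Choose a
sextic form $g$ in $x,y,z,w$ such that $q^3-f-g$ defines a smooth surface, and let
$Y_t\subset\Pb(1,1,1,1,2)$ be given by
$$q=tu,\qquad u^3=f+tg\qquad(t\in\CM).$$
Each $Y_t$ avoids the vertex and has codimension $2$, so the family is flat. We have
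$Y_0=Y$. For $t\neq0$, the surface $Y_t$ is the sextic $q^3=t^3(f+tg)$. It is smooth
for $t=1$, hence for all but finitely many $t$. We conclude by~(a) and
\S\ref{sub:def}.

(c) By~(b) and~\eqref{eq:segre}, we have $c_2(X)-c_1^2(X)=84$. Also $K_Y=\OC_Y(2)$
is ample, so $X$ is of general type. By Proposition~\ref{prop:e6} and
Theorem~\ref{theo:known}(c),
$$12\,\gamma(E_6)+6\,\gamma(A_2)>75+\frac{67}{6}>84,$$
so Theorem~\ref{theo:known}(a) applies.
\end{proof}

\begin{rema}
The $84$ exceptional curves and the two rulings of $S$ give $86$ independent classes
on $X$. As $h^{1,1}(X)=86$, the Picard number of $X$ is maximal.
\end{rema}

\section{Covers branched along lines}\label{sec:lines}

We keep the notation of \S\ref{sub:covers}. Let $\omega$ be a section of
$\Sym^2\Omega_S(\tau)$. A smooth curve $L\subset S$ is called
\emph{$\omega$-integral} if the image of $\omega$ in $\Sym^2\Omega_L(\tau)$ is zero.
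The following lemma adapts the method of~\cite{voj},~\cite{gf},~\cite{gfu} to our
question.

\begin{lem}\label{lem:web}
Let $\omega$ be a non-zero section of $\Sym^2\Omega_S(\tau)$. Assume that $B$ has
simple normal crossings, that its components are $\omega$-integral, and that
$\sum(k_i-2)>\tau$. Then $Y(B_1,\dots,B_s)$ has only rational double points, and its
minimal resolution $X$ has big cotangent bundle.
\end{lem}

\begin{proof}
The singularities are given by the first row of Table~\ref{tab:local}. Put
$f=f_1\cdots f_s$, and write $\omega=a\,dx^2+b\,dx\,dy+c\,dy^2$ in local coordinates
near a point of $B$. If $B$ is given there by $xy=0$, then $y$ divides $a$ and $x$
divides $c$. If it is given by $x=0$, then $x$ divides $c$. In both cases,
$\omega/f$ is a quadratic expression in logarithmic $1$-forms with regular
coefficients.

Let $\pi:X\to S$ be the natural map. The pull-back of a logarithmic $1$-form has at
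most simple poles, and they lie in $\pi^{-1}(B)$. This set is the zero locus of the
section $u_1\cdots u_s$ of $\pi^*\OC_S(s)$. Therefore
$(u_1\cdots u_s)^2\,\pi^*(\omega/f)$ is a non-zero regular section of
$$\Sym^2\Omega_X\otimes\pi^*\OC_S\Bigl(\tau-\sum_i(k_i-2)\Bigr),$$
and Lemma~\ref{lem:big}(a) applies.
\end{proof}

\begin{prop}\label{prop:lines}
The type $\db$ is good in each of the following cases:
\begin{itemize}
\item[(a)] $\sum(d_i-2)\ge5$.
\item[(b)] One of the $d_i$ is equal to $2$, and $\sum(d_i-2)\ge3$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Take $S=\Pb^2$, with affine coordinates $(x,y)$. The forms $dx$, $dy$ and
$y\,dx-x\,dy$ are sections of $\Omega_S(2)$, so
$$\omega=dy^2+dx\,(y\,dx-x\,dy)$$
is a section of $\Sym^2\Omega_S(4)$. The lines $y=cx-c^2$ are $\omega$-integral. They
are tangent to the smooth conic $x^2=4y$, so no three of them are concurrent. We
distribute $\sum d_i$ of these lines among curves $B_i$ of degrees $d_i$, and we apply
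Lemma~\ref{lem:web} with $\tau=4$.

(b) Say that $d_1=2$. Take $S=\Pb^1\times\Pb^1$, with affine coordinates $(x,y)$. Then
$\omega=dx\,dy$ is a section of $\Sym^2\Omega_S(2)$, and the lines of both rulings are
$\omega$-integral. For $2\le i\le r$, let $B_i$ consist of $d_i$ lines of each ruling,
all the lines being distinct. This curve is cut out by a form of degree $d_i$, and we
apply Lemma~\ref{lem:web} with $\tau=2$.
\end{proof}

\section{Examples in higher codimension}\label{sec:eight}

\greybox{{\bf Notation.} \emph{In this section, $Y=Y(B_1,\dots,B_s)$. The base $S$ is
the plane, except in Example~\ref{ex:22222}.}}

We construct the eight surfaces of Table~\ref{tab:eight}. In each case, we list the
singular points of $B$ other than transversal crossings of two different curves $B_i$.
The singularities of $Y$ are then read from Table~\ref{tab:local}, and counted as in
\S\ref{sub:covers}.

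Three kinds of curves will be used. The first is the union of a smooth conic and one of
its tangent lines, which is a cubic with one tacnode. A general tangent line avoids any
given finite set, and is transversal to any given reduced curve not containing the conic.

The second is the deltoid $\Delta$, the classical quartic parametrized by
$$t\longmapsto[x:y:z]=[2t^3+1:t^4+2t:t^2].$$
Its only singularities are three ordinary cusps, at $t^3=1$.

For the third, let $C=\{q=0\}$ be a smooth conic and let $\ell=0$ be its tangent line at
a point $p$. For $\lambda\ne0$, the conic $C(p,\lambda)=\{q+\lambda\ell^2=0\}$ is smooth
and meets $C$ only at $p$, with contact of order $4$. The point $p$ is the only base
point of this pencil. So, by Bertini's theorem, a general $C(p,\lambda)$ meets any given
reduced curve not containing $p$ transversally, at smooth points of that curve.

\begin{exam}[Type $(3,4)$]
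Let $C$ be the conic $xy=z^2$. The identity
$$(2t^3+1)(t^4+2t)-t^4=2t\,(t^3+1)^2$$
shows that $C$ has contact of order $2$ with $\Delta$ at the three smooth points
$t^3=-1$, and is transversal to it at $t=0$ and $t=\infty$. Let $B_1$ be the union of $C$
and a general tangent line, and let $B_2=\Delta$. The tacnode gives $4$ points of type
$E_6$, the cusps give $3\times 3$, and the contact points give $3$.
\end{exam}

\begin{exam}[Type $(3,5)$]
Take a smooth conic and six distinct tangent lines. Let $B_1$ be the union of the conic
and the first line, and let $B_2$ be the union of the five other lines. The tacnode of
$B_1$ gives $5$ points of type $E_6$. The five contact points of $B_1$ and $B_2$ give $5$
points of type $E_8$. The ten nodes of $B_2$ give $30$ points of type $A_4$.
\end{exam}

\begin{exam}[Types $(4,4)$ and $(3,3,3)$]
Take two deltoids, or three cubics with a tacnode, moved by general projective
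transformations. They meet transversally, and no point lies on three of them. We get
$6\times4=24$ points of type $E_6$ in the first case, and $3\times9=27$ in the second.
\end{exam}

\begin{exam}[Type $(2,2,4)$]
Let $B_1$ and $B_2$ be two general conics, and let $B_3$ be the union of their four common
tangent lines. The conics are transversal and the eight points of tangency are distinct.
The six nodes of $B_3$ give $6\times4$ points of type $A_3$, and the points of tangency
give $8\times2$ more.
\end{exam}

\begin{exam}[Type $(2,3,3)$]
Let $B_1=C$ be a smooth conic, with two distinct points $p_2$ and $p_3$. For $i\in\{2,3\}$,
let $B_i$ be the union of a general conic $C(p_i,\lambda_i)$ and a general tangent line to
it. The two tacnodes give $2\times6$ points of type $E_6$, and $p_2$, $p_3$ give
$2\times3$ more.
\end{exam}

\begin{exam}[Type $(2,2,2,3)$]
Let $C$ be a smooth conic, with three distinct points $p_1$, $p_2$ and $p_3$. For $i\le3$,
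let $B_i$ be a general conic $C(p_i,\lambda_i)$. Let $B_4$ be the union of $C$ and a general
tangent line. The tacnode of $B_4$ gives $8$ points of type $E_6$, and the points $p_i$ give
$3\times4$ more.
\end{exam}

\begin{exam}[Type $(2,2,2,2,2)$]\label{ex:22222}
Here $S=\Pb^1\times\Pb^1$, with affine coordinates $(x,y)$. We take the four curves of
bidegree $(2,2)$
$$B_j:\ (x^2-j^2)(y^2-j^2)=0\quad(j=1,2,3),\qquad B_4:\ x^2=y^2.$$
For $j\le 3$, the curve $B_4$ meets $B_j$ exactly at the four nodes $(\pm j,\pm j)$ of $B_j$,
and these are ordinary triple points of $B$. They give $12\times4$ points of type $A_3$. The
nodes $(0,0)$ and $(\infty,\infty)$ of $B_4$ give $2\times8$ points of type $A_1$.
\end{exam}

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
$\db$ & Singularities of $Y$ & $\sum\gamma(p)$ & $c_2-c_1^2$\\
\hline\hline
$(3,4)$ & $16E_6$ & $>100$ & $96$\\
$(3,5)$ & $30A_4+5E_6+5E_8$ & $>177$ & $150$\\
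$(4,4)$ & $24E_6$ & $>150$ & $144$\\
\hline
$(2,2,4)$ & $40A_3$ & $>114$ & $112$\\
$(2,3,3)$ & $18E_6$ & $>112$ & $108$\\
$(3,3,3)$ & $27E_6$ & $>168$ & $162$\\
\hline
$(2,2,2,3)$ & $20E_6$ & $>125$ & $120$\\
\hline
$(2,2,2,2,2)$ & $16A_1+48A_3$ & $>151$ & $128$\\
\hline
\end{tabular}
\medskip
\caption{Eight complete intersections with many singularities}\label{tab:eight}
\end{table}

\begin{prop}\label{prop:eight}
The eight types of Table~\ref{tab:eight} are good.
\end{prop}

\begin{proof}
The third column follows from Theorem~\ref{theo:known}(c) and Proposition~\ref{prop:e6}, and
the fourth from~\eqref{eq:segre}. In each row $K_Y$ is ample, so
Theorem~\ref{theo:known}(a) applies.
\end{proof}

\begin{rema}
In the five rows involving only $E_6$, the number $c_2-c_1^2$ is exactly the total Milnor
number. So the strict inequality $\gamma(E_6)>6$ is precisely what these examples require.
\end{rema}

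\section{Proof of the Theorem}

\subsection{Reduction to the previous cases}
Assume that $\sum(d_i-1)\ge5$. The type $(6)$ is settled by Theorem~\ref{theo:sextic}. We show
that every other type $\db$ is good, which is enough by \S\ref{sub:def}. By
Lemma~\ref{lem:add}, it suffices to find a good subsequence of $\db$.

If some $d_i$ is at least $7$, then $(d_i)$ is good by Proposition~\ref{prop:lines}(a). If some
$d_i$ is $6$, then $\db$ has another entry $e$. The type $(e,6)$ is good by
Proposition~\ref{prop:lines}(a) if $e\ge3$, and by Proposition~\ref{prop:lines}(b) if $e=2$.

We may therefore assume that $2\le d_1\le\cdots\le d_r\le5$. After deleting entries, we may
also assume that $\sum_{i\ge2}(d_i-1)\le4$. This leaves eleven types:
$$\begin{array}{ll}
r=2: & (2,5),\ (3,4),\ (3,5),\ (4,4),\ (4,5),\ (5,5),\\
r=3: & (2,2,4),\ (2,3,3),\ (3,3,3),\\
r=4: & (2,2,2,3),\\
r=5: & (2,2,2,2,2).
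\end{array}$$
The types $(4,5)$ and $(5,5)$ are good by Proposition~\ref{prop:lines}(a), the type $(2,5)$ by
Proposition~\ref{prop:lines}(b), and the eight others by Proposition~\ref{prop:eight}. This
completes the proof.\qed

\subsection{Complements}
By~\cite{bog} and~\cite{mcq}, each deformation class covered by the Theorem contains a surface
with finitely many rational or elliptic curves and no Zariski dense entire curve.

For every $d\ge6$, the function $m\mapsto h^0(\Sym^m\Omega)$ vanishes for $m\ge 1$ on smooth
surfaces of degree $d$ in $\Pb^3$~\cite{sak}, and has cubic growth on another member of their
deformation class. So the smallest degree $d_{\min}$ for which this happens, which was bounded
by $8$ in~\cite{adw1}, is at most $6$. We do not know whether it happens for quintics.

\end{document}
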